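\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbf Z}
\DeclareMathOperator{\Num}{Num}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\tors}{tors}
\renewcommand{\labelenumi}{\textup{\roman{enumi})}}

\title{Integral minimal models by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

The purpose of this article is to give a short proof of T.~Ekedahl's theorem on
minimal models in integral homotopy theory (\cite[Thm.~2.9]{Ek}).

The theorem represents each nilpotent homotopy type of finite type by a
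simplicial set whose terms are lattices $\Z^n$ and whose structure maps are
\emph{numerical}, that is, polynomial with rational coefficients. The ranks of
the lattices are prescribed by the homotopy groups. Numerical cochains suffice to
compute the cohomology of the model, numerical maps and homotopies suffice to
compute homotopy classes of maps between models, and the model is unique up to
numerical homotopy equivalence.

The difficulty lies in the statement about cochains. Ekedahl first calculates the
numerical cohomology of $K(\Z,1)$. He then builds a Serre spectral sequence for
numerical cochains from Szczarba's twisted Eilenberg--Zilber theorem, reaches
$K(\Z,n)$ by Zeeman's comparison theorem, and uses the spectral sequence again to
climb a Postnikov tower. The case of $K(\Z,n)$ has since been proved in other
ways, on the way to related results about cosimplicial or derived rings. To\"en
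(\cite[Cor.~3.4]{To}) treats $K(\Z,1)$ over each prime field and then iterates
the classifying space construction. Horel (\cite{Ho}) calculates a cobar complex
and then uses the Eilenberg--Moore theorem, both to raise $n$ and to handle
fibrations. Kubrak, Shuklin and Zakharov (\cite{KSZ}) reduce to $n=1$ and deform
to a divided power algebra, and Zakharov (\cite{Za}) relates the result to
infinite symmetric products. A neighbouring theorem of Antieau (\cite{An}) is
obtained by gluing rational and $p$-adic homotopy theory.

In the proof below Eilenberg--Mac~Lane spaces need no separate treatment, and the
cohomology of no space is calculated. I work with the quotient $Q$ of all
cochains by the numerical ones, which is to be proved acyclic. If $E\to B$ is a
principal bundle with group $G$, then $G$ acts on $Q(E)$ by translation. Since
numerical functions are closed under indefinite summation, the invariants are
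$Q(B)$ and there is no higher group cohomology. Since $G$ has only one vertex, a
class of lowest degree in $Q(E)$ must then come from $Q(B)$. So acyclicity passes
from base to total space, and the induction starts from a point. No spectral
sequence of a fibration, twisting cochain, comparison theorem or K\"unneth
formula is involved. The simplest instance of the argument is the following: if
$f\colon\Z\to\Z$ is such that $f(x+y)-f(x)-f(y)$ is numerical, then $f$ is
numerical, as one sees by putting $y=1$ and summing.

The same quotient takes care of maps. One relative deformation statement makes
maps, homotopies and $k$-invariants numerical. It replaces the exact sequences of
function complexes and the $\varprojlim^1$ argument of \cite[Lemma~2.8]{Ek}.

The definitions, the theorem and the plan of realising a Postnikov tower by
numerical $k$-invariants are Ekedahl's. Playing an acyclic module against the
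connectivity of the group that acts on it is the pattern of van Est's theorem for
Lie groups (\cite{vE}), and polynomial functions occur as coefficients for group
cohomology in \cite{KP}. The deformation statement is an analogue of the lifting
lemma for Sullivan's models (\cite{Su}). What I have not found elsewhere is the
use of the translation action on $Q$. No result of the articles just mentioned
is used in the proofs.

\section{Preliminaries}

We fix notation and list the classical facts that will be needed. None of them
concerns numerical functions.

A \emph{lattice} is a finitely generated free abelian group, and a
\emph{simplicial lattice} is a simplicial abelian group whose terms are lattices.
A simplicial set is \emph{reduced} if it has one vertex. A monotone map
$\theta\colon[r]\to[q]$ acts by $\theta^*$ on simplicial objects and by
$\theta_*$ on cosimplicial ones. We put $V^\vee=\Hom(V,\Z)$.

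Normalisation $N$ is an exact equivalence from simplicial (or cosimplicial)
abelian groups to non-negatively graded chain (or cochain) complexes, and it
commutes with $(-)^\vee$. Its inverse $\Gamma$ turns chain homotopies into
additive simplicial homotopies, and $\Gamma(M)_q$ is the sum over $i$ of
$\binom qi$ copies of $M_i$ (\cite[\S8.4]{We}). A cosimplicial abelian group is
\emph{acyclic} if all its cohomology groups, including $H^0$, vanish.

Let $G$ be a simplicial lattice. A principal twisted cartesian product (PTCP)
$E\to B$ with group $G$ has $E_q=G_q\times B_q$ and
$\partial_0(g,b)=(\partial_0g+\tau(b),\partial_0b)$ for a twisting function
$\tau\colon B_q\to G_{q-1}$, while the other faces and the degeneracies act
componentwise. Every simplicial operator therefore has the form
\begin{equation}\label{twist}
\theta^*(g,b)=(\theta^*g+t_\theta(b),\,\theta^*b).
\end{equation}
The group $G$ acts on $E$ by translation, and $E\to B$ is a Kan fibration. The
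universal PTCP $WG\to\overline WG$ has contractible total space. Its base is a
reduced simplicial lattice, with $(\overline WG)_q=G_{q-1}\times\dots\times G_0$,
and its twisting function is the first projection
(\cite[\S\S18, 21, 23]{May}).

For a connected space $X$ let $\pi_m^0=\pi_m(X)$, and let $\pi_m^{j+1}$ be
generated by the elements $\gamma(x)x^{-1}$ with $x\in\pi_m^j$ and
$\gamma\in\pi_1(X)$. We call the abelian groups $\pi_m^j/\pi_m^{j+1}$ the
\emph{layers} of $X$ of degree $m$. The space is \emph{nilpotent} if for each
$m\ge1$ some $\pi_m^j$ is trivial, and of \emph{finite type} if each $H_i(X,\Z)$
is finitely generated. Suppose it is both. List the non-zero layers as
$P_1,P_2,\dots$, ordered first by $m$ and then by $j$, and let $m_n$ be the
degree of $P_n$. The theorem on principal Postnikov towers
(\cite[Ch.~II, \S2]{HMR}; see also \cite[\S VI.6]{GJ}) says the following.
\begin{quote}
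(P) The $P_n$ are finitely generated. There is a tower of Kan fibrations
$\dots\to X^1\to X^0=*$ in which $X^n\to X^{n-1}$ is the homotopy fibre of a map
$k_n\colon X^{n-1}\to K(P_n,m_n+1)$, and there are compatible maps $X\to X^n$
which, for each $i$, are isomorphisms on $\pi_i$ when $n$ is large.
\end{quote}
Here and below a finite tower is continued by identity maps.

Finally, let $K$ be a pointed simplicial set and $V$ a cosimplicial abelian
group. We write $\Map_*(K,V)$ for the cosimplicial abelian group that in degree
$q$ consists of the functions $c\colon K_q\to V^q$ vanishing at the base point,
with $\theta$ acting by $c\mapsto\theta_*\circ c\circ\theta^*$.

\begin{lemma}\label{conn}
Suppose that $H^i(V)=0$ for $i<m$. Then $H^i(\Map_*(K,V))=0$ for $i<m$, and also
for $i=m$ if $K$ is reduced.
\end{lemma}

\begin{proof}
The group $\Map_*(K,V)$ is the diagonal of the bicosimplicial group
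$(a,b)\mapsto\Map_*(K_a,V^b)$. By the Eilenberg--Zilber--Cartier theorem
(\cite[Thm.~8.5.1]{We}, in the opposite category) the diagonal has the same
cohomology as the total complex. For fixed $a$ we have a product of copies of
$V$, which is exact in degrees $b<m$ and is zero if $a=0$ and $K$ is reduced.
As $a,b\ge0$, both statements follow.
\end{proof}

\section{Numerical cochains}

We use the notions of \cite[\S2]{Ek}, except that finite disjoint unions are
admitted. This lets us treat a homotopy as a map.

\begin{definition}\leavevmode
\begin{enumerate}
\item A map between lattices is \emph{numerical} if in coordinates it is given by
polynomials with rational coefficients. A \emph{numerical set} is a finite
disjoint union of lattices. A map of numerical sets is numerical if it takes each
component numerically into a component.

\item For a numerical set $S$, let $C(S)$ be the group of all functions $S\to\Z$
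and $\Num(S)$ the subgroup of numerical ones. We put
\[
Q(S)=C(S)/\Num(S).
\]
These are contravariant functors, so they take a simplicial numerical set $X$ to
cosimplicial abelian groups $C(X)$, $\Num(X)$ and $Q(X)$.

\item A \emph{numerical space} is a connected simplicial numerical set $X$ of
finite type, with each $X_q$ a single lattice, for which $\Num(X)\to C(X)$ is an
isomorphism on cohomology. The last condition is equivalent to the acyclicity of
$Q(X)$.

\item A PTCP over a simplicial numerical set is \emph{numerical} if its twisting
function is numerical. The maps $t_\theta$ of \eqref{twist} are then numerical
too.

\item A simplicial numerical set $Y$ is \emph{fibred} if it is the limit of a
tower $\dots\to Y^1\to Y^0=*$ of numerical PTCP's $Y^n\to Y^{n-1}$, whose groups
$G^n$ are reduced simplicial lattices such that, for each $q$, $G^n_q=0$ when $n$
is large.
\end{enumerate}
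\end{definition}

A fibred $Y$ is a reduced Kan complex and is a lattice in each degree. The
particular nature of numerical functions enters through the next lemma.

\begin{lemma}\label{sum}
Let $L$ be a lattice and $S$ a numerical set, and let $L$ act on $Q(L\times S)$
by translation. Pullback along the projection identifies $Q(S)$ with the
invariants, and the group cohomology $H^p(L,Q(L\times S))$ vanishes for $p>0$.
\end{lemma}

\begin{proof}
First let $L=\Z$ and put $Tf(x,s)=f(x+1,s)$. Consider the sequence
\[
0\longrightarrow\Phi(S)\longrightarrow\Phi(\Z\times S)
\xrightarrow{\,T-1\,}\Phi(\Z\times S)\longrightarrow0.
\]
It is exact for $\Phi=C$, because the equation $(T-1)u=f$ has exactly one
solution with prescribed values $u(0,s)$. It is also exact for $\Phi=\Num$. Only
surjectivity needs proof, and Newton's formula writes a numerical $f$ as a finite
sum $\sum_k a_k(s)\binom xk$ with $a_k(s)=((T-1)^kf)(0,s)$ numerical, so that
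$u=\sum_k a_k(s)\binom x{k+1}$ is a solution. By the snake lemma the sequence is
exact for $\Phi=Q$.

The cohomology of $L=\Z^r$, with generators $T_1,\dots,T_r$, is computed by the
Koszul complex of the operators $T_i-1$. We have just seen that $T_1-1$ is
surjective on $Q(\Z^r\times S)$ with kernel $Q(\Z^{r-1}\times S)$. Hence the
inclusion of the Koszul complex of $T_2-1,\dots,T_r-1$ on this kernel is a
quasi-isomorphism, and we conclude by induction on $r$.
\end{proof}

\begin{proposition}\label{ascent}
Let $E\to B$ be a numerical PTCP whose group $G$ is a reduced simplicial lattice.
If $Q(B)$ is acyclic, then so is $Q(E)$.
\end{proposition}

\begin{proof}
Put $D^0=Q(E)$ and $D^p=\Map_*(G^{\wedge p},Q(E))$ for $p\ge1$, the smash power
being taken with $0$ as base point. In cosimplicial degree $q$, $D^p$ consists of
the functions from $(G_q)^p$ to $Q(E_q)$ that vanish when an argument is zero.
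These are the normalised $p$-cochains of the group $G_q$ with values in the
module $Q(E_q)$. The group coboundary $D^p\to D^{p+1}$ is a cosimplicial map,
because each $\theta^*\colon G_q\to G_r$ is a homomorphism and, by \eqref{twist},
\[
\theta_*\bigl((\theta^*g)\cdot f\bigr)=g\cdot\theta_*f
\qquad(g\in G_q,\ f\in Q(E_r)).
\]
As $E_q=G_q\times B_q$, Lemma~\ref{sum} gives an exact sequence of cosimplicial
groups
\[
0\to Q(B)\to Q(E)\to D^1\to D^2\to\cdots.
\]

Let $m\ge0$ and assume inductively that $H^i(Q(E))=0$ for $i<m$. For $p\ge1$ the
simplicial set $G^{\wedge p}$ is reduced, so $H^i(D^p)=0$ for $i\le m$ by
Lemma~\ref{conn}. Let $R^p$ be the kernel of $D^p\to D^{p+1}$. The exact
sequences $0\to R^p\to D^p\to R^{p+1}\to0$ now give
\[
H^m(R^1)\cong H^{m-1}(R^2)\cong\dots\cong H^{-1}(R^{m+2})=0.
\]
Thus both ends of the exact sequence $H^m(Q(B))\to H^m(Q(E))\to H^m(R^1)$ vanish,
and $H^m(Q(E))=0$.
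\end{proof}

\begin{corollary}\label{cochains}
If $Y$ is fibred, then $Q(Y)$ is acyclic; that is, numerical cochains compute
$H^*(Y,\Z)$.
\end{corollary}

\begin{proof}
We have $Q(Y^0)=0$, so every $Q(Y^n)$ is acyclic. In any bounded range of degrees
$Q(Y)$ coincides with some $Q(Y^n)$.
\end{proof}

\begin{remark}
Ekedahl observes that polynomials with integer coefficients do not compute the
cohomology of $K(\Z,1)$. Here they fail at Lemma~\ref{sum}, since $x$ is not in
the image of $T-1$ on $\Z[x]$.
\end{remark}

\section{Numerical maps}

Let $X$ be a simplicial numerical set and $A$ any simplicial subset, possibly
empty. Let $C(X,A)\subseteq C(X)$ consist of the functions vanishing on $A$, and
let $Q(X,A)$ be its image in $Q(X)$. A map from $X_q$ to a lattice is
\emph{numerical on $A$} if it agrees on $A_q$ with a numerical map defined on
$X_q$. For simplicial maps we require this in each degree.

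We first show that a map to a simplicial lattice which is simplicial modulo
numerical maps is, modulo numerical maps, null-homotopic.

\begin{lemma}\label{linear}
Suppose that $Q(X,A)$ is acyclic. Let $G$ be a simplicial lattice and let
$\varphi_q\colon X_q\to G_q$, $q\ge0$, be maps that are numerical on $A$ and such
that $\varphi_r\theta^*-\theta^*\varphi_q$ is numerical for every
$\theta\colon[r]\to[q]$. Then there is a simplicial map $\psi\colon X\to G$,
homotopic to zero relative to $A$, such that every $\varphi_q-\psi_q$ is
numerical.
\end{lemma}

\begin{proof}
The assumptions on $\varphi$ say that $\lambda\mapsto[\lambda\circ\varphi_q]$ is
a cosimplicial homomorphism $\alpha\colon G^\vee\to Q(X,A)$. The complex
$N(G^\vee)$ consists of lattices, so the kernel of each differential is a direct
summand and the complex is a direct sum of two-term complexes of lattices. Every
map from it to an acyclic complex is therefore null-homotopic, and we may write
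$N\alpha=ds+sd$. By freeness $s$ lifts to a graded homomorphism
$\tilde s\colon N(G^\vee)\to NC(X,A)$ of degree $-1$.

Put $F=\Z[X]/\Z[A]$, so that $C(X,A)=F^\vee$. As the terms of $NG$ are lattices,
$\tilde s$ is the transpose of a graded homomorphism $\sigma\colon NF\to NG$ of
degree $1$. The chain map $\partial\sigma+\sigma\partial$ is the normalisation of
a homomorphism $F\to G$ that is additively homotopic to zero. Its composite
$\psi$ with $X\to F$ is then homotopic to zero relative to $A$. The map
$\lambda\mapsto[\lambda\circ\psi_q]$ has normalisation $ds+sd$ and so equals
$\alpha$. This means that $\lambda\circ(\varphi_q-\psi_q)$ is numerical for all
$\lambda\in G_q^\vee$, as required.
\end{proof}

\begin{proposition}\label{deform}
Suppose that $Q(X,A)$ is acyclic and that $Y$ is fibred. Every simplicial map
$f\colon X\to Y$ that is numerical on $A$ is homotopic relative to $A$ to a
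numerical map.
\end{proposition}

\begin{proof}
Let $f^n\colon X\to Y^n$ be the components of $f$. We construct homotopies
$h^n\colon X\times\Delta^1\to Y^n$, relative to $A$, from $f^n$ to a numerical
map $u^n$, each lifting the one before. For $n=0$ there is no choice.

Given $h^{n-1}$, lift it along the Kan fibration $Y^n\to Y^{n-1}$ to a homotopy
$h$, relative to $A$, that starts at $f^n$. It ends at a simplicial map of the
form $x\mapsto(\varphi_q(x),u^{n-1}(x))$, where $\varphi_q\colon X_q\to G^n_q$.
This map equals $f^n$ on $A$, so $\varphi_q$ is numerical on $A$. By
\eqref{twist},
\[
\varphi_r\theta^*-\theta^*\varphi_q=t_\theta\circ u^{n-1},
\]
which is numerical. Take $\psi$ as in Lemma~\ref{linear} and a homotopy
$\eta\colon X\times\Delta^1\to G^n$ from $0$ to $\psi$ relative to $A$. Using the
action of $G^n$ on $Y^n$, put $h^n=h-\eta$. This is again a homotopy relative to
$A$ that lifts $h^{n-1}$ and starts at $f^n$, and it ends at the numerical map
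$u^n=(\varphi-\psi,u^{n-1})$.

The $h^n$ together define a homotopy $X\times\Delta^1\to Y$. Its end is
numerical, because $Y_q=Y^n_q$ for large $n$.
\end{proof}

In each degree $X\times\Delta^1$ is a finite disjoint union of copies of $X_q$,
so it is a simplicial numerical set. A \emph{numerical homotopy} is a numerical
simplicial map $X\times\Delta^1\to Y$.

\begin{corollary}\label{maps}
Suppose that $Q(X)$ is acyclic and that $Y$ is fibred. Then each homotopy class
of maps $X\to Y$ contains a numerical map, and any two numerical maps in the
class are joined by a numerical homotopy. The same holds for based maps and based
homotopies.
\end{corollary}

\begin{proof}
Let $A$ be empty, or the base point in the based case. Constants are numerical,
so $Q(X,A)=Q(X)$ and every map is numerical on $A$. Proposition~\ref{deform}
gives the first statement.

Now put $A'=X\times\partial\Delta^1\cup A\times\Delta^1$. Then
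\[
Q(X\times\Delta^1,A')=\Map_*(\Delta^1/\partial\Delta^1,Q(X)),
\]
which is acyclic by Lemma~\ref{conn}. A homotopy relative to $A$ between
numerical maps $f_0$ and $f_1$ is numerical on $A'$: in degree $q$ it agrees
there with the map that is $f_1$ on $X_q\times\{1\}$ and $f_0$ on all other
copies of $X_q$. Proposition~\ref{deform} replaces it by a numerical map with the
same restriction to $A'$.
\end{proof}

\section{Minimal models}

It remains to impose Ekedahl's conditions on the tower. For a finitely generated
abelian group $P$ let $\mu(P)$ be its least number of generators.

\begin{definition}
A fibred $Y$ is \emph{special} if $G^n=\Gamma(M^n)$, where the homology of each
complex $M^n$ is concentrated in one degree and is there a layer of $Y$ of that
degree. It is \emph{minimal} if moreover, for all $q$,
\begin{equation}\label{rank}
\rk Y_q=\sum_{m\ge1}\sum_{j\ge0}
\left(\mu\bigl(\pi_m^j/\pi_m^{j+1}\bigr)\binom qm
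+\mu\bigl(\tors(\pi_m^j/\pi_m^{j+1})\bigr)\binom q{m+1}\right),
\end{equation}
the layers being those of $Y$.
\end{definition}

\begin{remark}
The right-hand side is the number written $\sum_iT(\tau_i)(q)$ in \cite{Ek},
where it appears as a lower bound for the rank in degree $q$ of a special
numerical space (\cite[Lemma~2.7]{Ek}).
\end{remark}

We can now prove the theorem. As $X$ need not be a Kan complex, equivalences out
of $X$ are understood as weak equivalences. If $X$ is Kan, the map $e$ below is a
simplicial homotopy equivalence.

\begin{theorem}[Ekedahl]
Let $X$ be a connected nilpotent simplicial set of finite type.
\begin{enumerate}
\item There exist a numerical space $Y$, special and minimal, and a weak
equivalence $e\colon X\to Y$.

\item For any numerical space $Y'$ and weak equivalence $e'\colon X\to Y'$, there
is a numerical map $u\colon Y'\to Y$ with $ue'$ homotopic to $e$. Any two such
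maps are numerically homotopic.

\item If $Y'$ is in addition special, or merely fibred, then $u$ is a numerical
homotopy equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
For i), take a tower as in (P). The structure theorem for finitely generated
abelian groups gives a resolution $0\to F_1\to F_0\to P_n\to0$ by lattices with
$\rk F_0=\mu(P_n)$ and $\rk F_1=\mu(\tors P_n)$. Let $M^n$ be the complex
$F_1\to F_0$ placed in degrees $m_n+1$ and $m_n$, and put $G^n=\Gamma(M^n)$. This
simplicial lattice vanishes in degrees less than $m_n$, and in particular is
reduced. It is a $K(P_n,m_n)$, so we may take $\overline WG^n$ as the target of
$k_n$.

We construct numerical PTCP's $Y^n\to Y^{n-1}$ with group $G^n$, together with
compatible weak equivalences $w^n\colon X^n\to Y^n$, starting from $Y^0=*$.
Suppose that stage $n-1$ has been reached. As $w^{n-1}$ is a weak equivalence of
Kan complexes, there is a map $k\colon Y^{n-1}\to\overline WG^n$ with $kw^{n-1}$
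homotopic to $k_n$. Now $Q(Y^{n-1})$ is acyclic by Corollary~\ref{cochains}, and
$\overline WG^n$, being a reduced simplicial lattice, is fibred with a tower of
one step. By Corollary~\ref{maps} we may therefore choose $k$ numerical. Then
$Y^n=k^*WG^n$ is a numerical PTCP over $Y^{n-1}$. Since $WG^n$ is contractible,
$(kw^{n-1})^*WG^n$ is a homotopy fibre of $k_n$, and so is equivalent to $X^n$
over $X^{n-1}$. Let $w^n$ be the composite
\[
X^n\xrightarrow{\ \sim\ }(kw^{n-1})^*WG^n\longrightarrow k^*WG^n=Y^n.
\]
The second map is the pullback of $w^{n-1}$ along a Kan fibration, so $w^n$ is a
weak equivalence covering $w^{n-1}$.

There are only finitely many non-zero layers of each degree, so for each $q$ we
have $G^n_q=0$ when $n$ is large. Hence $Y=\varprojlim Y^n$ is fibred. The maps
$X\to X^n\to Y^n$ define $e\colon X\to Y$. It is a weak equivalence, because for
each $i$ both $X\to Y^n$ and $Y\to Y^n$ are isomorphisms on $\pi_i$ when $n$ is
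large. In particular $Y$ is of finite type, and so it is a numerical space by
Corollary~\ref{cochains}. Its non-zero layers are the $P_n$, so it is special.
Finally
\[
\rk Y_q=\sum_n\rk G^n_q
=\sum_n\left(\mu(P_n)\binom q{m_n}+\mu(\tors P_n)\binom q{m_n+1}\right),
\]
which is \eqref{rank}.

For ii), $Y$ is Kan and $e'$ is a weak equivalence, so there is exactly one
homotopy class of maps $u\colon Y'\to Y$ with $ue'$ homotopic to $e$. As $Q(Y')$
is acyclic, Corollary~\ref{maps} shows that this class contains a numerical map,
unique up to numerical homotopy.

For iii), $u$ is now a weak equivalence between Kan complexes and so has a
homotopy inverse $v$. Corollary~\ref{maps} applies with either of $Y$ and $Y'$ as
source and either as target. It allows us to take $v$ numerical, and then shows
that $uv$ and $vu$ are numerically homotopic to the identity maps.
\end{proof}

\end{document}
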